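\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Cells}{\mathcal P}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}

\title{Lattice Gibbs measures under spin flip and decimation: Almost-sure loss of quasilocality without hard constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-Gibbsianness, almost Gibbs measures, Dobrushin's restoration programme, spin-flip dynamics, decimation, defect lines}
\subjclass[2020]{Primary 82B20; secondary 60K35, 82C20}

\begin{document}

\begin{abstract}
We ask whether the image of a lattice Gibbs measure under spin-flip dynamics or a renormalization map must be almost surely quasilocal. This is the stronger form of Dobrushin's restoration programme. The known exceptions rely on hard constraints or on the geometry of trees.

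We show that the answer is negative on $\Z^d$ for finite spin spaces and bounded, translation-invariant, finite-range potentials, even if the Gibbs measure is unique and finitely dependent. For $d\ge4$ and any compact interval of positive times, we construct a model whose evolution under independent spin flips has a full-measure set of bad configurations throughout this interval, and is Gibbsian at small and at large times. For $d\ge3$ we obtain full-measure sets of bad configurations under decimation and under single-site projection. The discontinuities are carried by hidden defect lines which can neither end nor move.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gibbs measures vs.\ almost Gibbs measures}
Simple transformations can destroy the Gibbs property of a lattice spin system. This was established for renormalization maps in \cite{EFS93} and for spin-flip dynamics in \cite{EFHR02}. The image measure then has \emph{bad configurations}, at which the conditional law of a spin stays sensitive to changes of the conditioning at arbitrarily large distance. The bad configurations exhibited in these works, such as the checkerboard, are highly atypical. Dobrushin proposed that the Gibbsian formalism should survive on a set of full measure \cite{DS99,EMS00}.

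His programme has two forms \cite{MRV99}. A measure is \emph{weakly Gibbs} if it has a potential which converges almost surely. It is \emph{almost Gibbs} if its bad configurations form a null set. The second property is the stronger one and does not refer to a choice of potential. It has been verified for particular models, which leaves the general problem.

\begin{question}
Let $\mu$ be a translation-invariant Gibbs measure on $\Z^d$ for a bounded finite-range potential with finite spin space. Is the image of $\mu$ under independent spin flips, decimation or a single-site projection always almost Gibbs?
\end{question}

There is a good reason to expect a positive answer. In the familiar examples, a distant perturbation acts by forcing the hidden spins in a large box into another phase. A typical conditioning favours the true phase by an amount proportional to the volume of the box. A bounded interaction can screen off the perturbation at a cost proportional to the surface.

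\subsection{Results on spin flip and decimation}
We answer the question in the negative for all three transformations, and in a strong sense: \emph{almost every} configuration of the image measure is bad. For independent spin flips this holds in every dimension $d\ge4$, on a time interval which can be prescribed. The evolved measure is Gibbsian before it enters this regime and becomes Gibbsian again later. For decimation and projection it holds in every dimension $d\ge3$.

The simplest example has three Ising spins $\tau_x,y_x^1,y_x^2$ at each site of $\Z^3$, with Hamiltonian
\begin{equation}\label{simple}
-K\sum_{x}\big(y_x^1\,\tau_x\tau_{x+\e_2}\tau_{x+\e_3}+y_x^2\,\tau_x\tau_{x+\e_1}\big).
\end{equation}
Its Gibbs measure is unique. For large finite $K$, the law of the $y$-spins has a full-measure set of bad configurations. All our image measures are finitely dependent, so decay of correlations alone cannot imply the almost Gibbs property.

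\subsection{Transformed measures in earlier work}
The almost Gibbs property is known for decimations of the Ising model, where monotonicity is available \cite{FP97,FLR03}, and for the fuzzy Potts model away from first-order transitions \cite{MV95}. Weak Gibbsianness of renormalized low-temperature Ising measures was proved in \cite{BKL98}.

Full-measure sets of bad configurations have been found in three settings.

The first involves hard constraints. Jahnel and K\"ulske \cite{JK17} discovered that spin-flip dynamics produces such a set in the continuum Widom--Rowlinson model. Kissel and K\"ulske \cite{KK20} took this mechanism to the hard-core lattice model. Furstenberg's example, the sequence of products of neighbouring biased i.i.d.\ signs, is also of this kind, see \cite{LMV98}: there the hidden and the observed variables are tied by a hard constraint.

The second setting is that of trees, where surface and volume are comparable. See \cite{EEIK12}, \cite{BKK23}, and the recent results for general finite alphabets in \cite{BKS26}.

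The third consists of joint measures of quenched disordered systems \cite{KLR04}, which are not defined as local images of a Gibbs measure. To our knowledge there was no example within the scope of the question above.

\subsection{Ideas of proof}
We start from the mechanism of \cite{JK17}, which has two parts. The hard core makes the initial colour constant on each cluster, so information crosses a cluster without loss. The posterior odds of the two colourings are then an exponential of the evolved spins summed over the cluster, a quantity called the \emph{switch} in \cite{JK17}. Since the exponent is a sum, the distant part of a cluster can outvote the part near the origin.

We keep the switch and find a substitute for the hard core. Certain products of neighbouring spins satisfy algebraic identities, whatever the interaction. In our models these identities say that lines of reversed products cannot end. They also say that a straight line cannot be displaced, since any attempt to do so splits it into at least three lines. The remaining spins carry noisy records of these products.

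Now reverse the records along a large closed network of defects, except on one straight segment through the origin. Every way of avoiding this segment costs at least twice as much as it saves, so the hidden system fills in the segment. The two competing hidden states have the same products in the box except on a line. This is why the comparison of volume and surface does not apply.

Spin-flip dynamics poses a further difficulty. Creating a line means reversing spins on a large membrane, and at finite times every spin remains partly visible. A fourth dimension gives room for a gauge symmetry which hides the membrane.

Several ingredients come from elsewhere. The three-spin product is Ledrappier's rule \cite{Le78}. Immobile defects are known from the quantum codes of Haah \cite{Ha11} and Yoshida \cite{Yo13}, and our difference operators are of the type used in \cite{Yo13}. Gibbs states with a topologically protected defect appear in \cite{Bo84}. Proposition~\ref{prop:gauge} is a version of the stability of a gauge theory under weak matter fields \cite{FS79}. Our Peierls estimate is of the kind used for decoding thresholds \cite{DKLP02}. Hidden phase transitions caused by noisy records of spin products were studied in \cite{RvH15}.

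\subsection{Discussion, generalizations, future research}
Our site variables have several Ising components. Placing the components next to each other gives ordinary Ising spins on $\Z^d$ with a periodic finite-range potential, for which the spin-flip result holds unchanged.

The potentials are built for the purpose, and we claim nothing about ferromagnets. We also do not decide the weak form of Dobrushin's programme. The question above remains open in $d=2$, and for spin flips also in $d=3$. It would be interesting to know whether almost-sure badness on $\Z^d$ can persist for all large times, as it does on trees.

\subsection{Organisation of the manuscript}
Section~\ref{sec:gibbs} fixes the notion of a bad configuration. Section~\ref{sec:models} introduces the models and states the theorems. Section~\ref{sec:strategy} lists the supporting results, and Section~\ref{sec:proofs} contains the proofs. The appendix treats small and large times.

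\section{Lattice Gibbs measures and their images}\label{sec:gibbs}
Let $S=\{-1,1\}^M$ and $\Lambda_n=[-n,n]^d\cap\Z^d$. All potentials on $S^{\Z^d}$ are real-valued, translation invariant and of finite range. We consider three transformations of a Gibbs measure $\mu$.
\begin{enumerate}
\item \emph{Spin flip.} Each of the $M$ components at each site changes sign at rate one, independently. The law at time $t>0$ is $\mu_t$.
\item \emph{Decimation.} For an integer $b\ge2$, only the sites of $b\Z^d$ are kept, and they are relabelled by $\Z^d$.
\item \emph{Projection.} At each site, only a fixed subset of the components is kept.
\end{enumerate}
Each image measure $\nu$ is uniformly non-null: the probabilities $\nu(\eta_x\mid\eta_{\Delta\setminus x})$, for finite $\Delta\ni x$, are bounded away from zero. Indeed, they are averages of single-site transition probabilities or of single-site conditional probabilities of $\mu$.

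\subsection{Gibbsianness for transformed measures}

\begin{defn}\label{def:bad}
A configuration $\eta$ is \textbf{good} for $\nu$ if, for every site $x$ and every spin value $a$,
\[
\lim_{n\to\infty}\ \sup_{\Delta\supset\Lambda_n}\ \sup_{\zeta,\zeta'}\
\big|\nu(\eta_x=a\mid\zeta_{\Delta\setminus x})-\nu(\eta_x=a\mid\zeta'_{\Delta\setminus x})\big|=0 .
\]
Here $\Delta$ is finite and $\zeta,\zeta'$ agree with $\eta$ on $\Lambda_n$. Otherwise $\eta$ is \textbf{bad}. We call $\nu$ \textbf{Gibbs} if all configurations are good, and \textbf{almost Gibbs} if $\nu$-almost all of them are.
\end{defn}

The probabilities in this definition are averages of any version of the infinite-volume conditional probabilities, taken over configurations that agree with $\eta$ on $\Lambda_n\setminus x$. A bad configuration is therefore a point of discontinuity of \emph{every} specification of $\nu$. The set of bad configurations is measurable, and it is translation invariant if $\nu$ is.

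\section{Plaquette models under spin flip, decimation and projection}\label{sec:models}
Let $\F$ be the field with two elements. For $u:\Z^d\to\F$ put $(T_iu)(x)=u(x+\e_i)$, and write $U=T_d$. We use the first $r$ of the commuting operators
\[
D_1=T_1+1,\qquad D_2=T_2+1+U,\qquad D_3=T_3+1+U+U^2,
\]
where $r\in\{2,3\}$ and $d\ge r+1$. The elements of $\Cells=\Z^d\times\{1,\dots,r\}$ are called \emph{cells}. We view $s\in\F^{\Cells}$ either as an $r$-tuple of functions on $\Z^d$ or as a set of cells. Define $H\sigma\in\F^\Cells$ by
\begin{align*}
H\sigma&=(D_2\sigma,\ D_1\sigma) &&\text{for } r=2,\ \sigma\in\F^{\Z^d},\\
H\sigma&=(D_2\sigma_3+D_3\sigma_2,\ D_3\sigma_1+D_1\sigma_3,\ D_1\sigma_2+D_2\sigma_1) &&\text{for } r=3,\ \sigma\in\F^{\Cells}.
\end{align*}

Each model has two kinds of Ising spins. The $\tau$-spins determine a field $\sigma$, and we set $s=H\sigma$. Each $y$-spin is attached to a cell $p$ and contributes the term $-K\,y\,(-1)^{s_p}$ to the Hamiltonian, where $0<K<\infty$. There are no other terms.

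\medskip\noindent
\textbf{Model A} ($r=3$). For each of its three cells $p$, a site carries spins $\tau_p^1,\dots,\tau_p^k$ and spins $y_p^1,\dots,y_p^m$ attached to $p$. We put $(-1)^{\sigma_p}=\tau_p^1\cdots\tau_p^k$.

\smallskip\noindent
\textbf{Model B} ($r=2$). The site $x$ carries $\tau_x=(-1)^{\sigma(x)}$ and one $y$-spin attached to each of the cells $(x,1)$, $(x,2)$. For $d=3$ this is \eqref{simple}.

\smallskip\noindent
\textbf{Model C} ($r=2$, $b\ge2$). The site $x$ carries $\tau_x,\tau'_x$ and one $y$-spin attached to each of the cells $(x+v,i)$ with $v\in\{0,\dots,b-1\}^d$ and $i\in\{1,2\}$. We put $(-1)^{\sigma(x)}=\tau_x\tau'_{x+\e_1}$.

\medskip
Replace each $y$-spin by $\chi=y(-1)^{s_p}$. This substitution is local, has a local inverse, and turns the Hamiltonian into $-K\sum\chi$. It preserves energy differences between configurations that differ at finitely many sites, and hence preserves the DLR equations. So each model has a unique Gibbs measure $\mu$. Under $\mu$ the $\tau$-spins are i.i.d.\ uniform, the $\chi$-spins are i.i.d.\ with mean $\tanh K$, and the two families are independent. In particular $\mu$ and its images are translation invariant and finitely dependent, hence ergodic.

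\subsection{Main results}

\begin{thm}\label{thm:flip}
Let $d\ge4$, $K>0$ and $0<t_1<t_2<\infty$. There are integers $k,m$ such that the Gibbs measure $\mu$ of Model A has the following properties.
\begin{enumerate}
\item For every $t\in[t_1,t_2]$, $\mu_t$-almost every configuration is bad for $\mu_t$.
\item For all sufficiently small and all sufficiently large $t$, the measure $\mu_t$ is Gibbs.
\end{enumerate}
\end{thm}

In contrast to the hard-core case, the loss of quasilocality is not immediate. For the two static transformations, three dimensions suffice.

\begin{thm}\label{thm:rg}
Let $d\ge3$. There is $K_0=K_0(d)<\infty$ such that the following holds for $K\ge K_0$. Let $\nu$ be the projection of Model B onto its $y$-spins, or the decimation of Model C with any spacing $b\ge2$. Then $\nu$-almost every configuration is bad for $\nu$.
\end{thm}

\section{Strategy of proofs}\label{sec:strategy}
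All three image measures consist of noisy records of the hidden field $s$, together with some side information. We first describe the geometry of $s$, then the switch, and then a criterion for almost-sure badness.

\subsection{Notations}
The distance between two cells is the $\ell^\infty$-distance between their sites. Cells at distance at most $2$ are \emph{adjacent}, and the \emph{clusters} of a set of cells are its connected components. Fix $c=c(d)\ge1$ such that a given cell lies in at most $c^n$ connected sets of $n$ cells. We use the notation $\Lambda_n$ also for the set of cells with site in $\Lambda_n$.

A \emph{cycle} is an element $s\in\F^\Cells$ with
\[
\partial s:=D_1s_1+\dots+D_rs_r=0 .
\]
Every $H\sigma$ is a cycle. The cells which enter $(\partial s)(x)$ have their sites in $x+\{0,1,2\}^d$ and are thus pairwise adjacent. Consequently, \emph{every cluster of a cycle is a cycle}.

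Let $\ell=\{(j\e_1,1):j\in\Z\}$ be the line through the cell $o=(0,1)$.

\subsection{Rigidity of the line}

\begin{lem}\label{lem:exact}
Every finite cycle has the form $H\delta$ with $\delta$ finitely supported.
\end{lem}

The next lemma takes over the role of the hard core.

\begin{lem}\label{lem:rigid}
(1) Every finite cycle $\gamma$ satisfies $|\gamma\cap\ell|\le|\gamma|/3$.

(2) For every $n$ there is a finite cycle $\gamma_n$ with $\gamma_n\cap\Lambda_n=\ell\cap\Lambda_n$.
\end{lem}

\subsection{Hidden cycles and the switch}

\begin{defn}
A \textbf{hidden cycle model} with parameters $\theta>0$ and $m\in\mathbb N$ consists of a random element $Z$ of a standard Borel space, a random cycle $s$, and Ising spins $y=(y_p^j)_{p\in\Cells,\,j\le m}$, such that the following hold.
\begin{enumerate}
\item[(H1)] Almost surely, the conditional law $\lambda_Z$ of $s$ given $Z$ satisfies
$\lambda_Z(A+\gamma)\le e^{|\gamma|}\lambda_Z(A)$
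for all events $A$ and all finite cycles $\gamma$.
\item[(H2)] The spins $\chi_p^j=y_p^j(-1)^{s_p}$ are i.i.d.\ with mean $\tanh\theta$ and are independent of $(Z,s)$.
\end{enumerate}
\end{defn}

We write $\eta=(Z,y)$ for the observation, $\nu$ for its law, and $\Pi_\eta$ for the conditional law of $s$ given $\eta$. For a finite set $F$ of pairs $(p,j)$, let $y^F$ and $\eta^F$ be obtained by reversing the spins $y_p^j$ with $(p,j)\in F$. The \emph{switch} is
\[
\rho_F(s,y)=\exp\Big(-2\theta\sum_{(p,j)\in F}y_p^j(-1)^{s_p}\Big).
\]
A set of cells $\gamma$ is identified with $\gamma\times\{1,\dots,m\}$ when it is used in place of $F$.

\begin{lem}\label{lem:switch}
(1) The law of $\eta^F$ has the positive density $\Pi_\eta(\rho_F(\cdot,y))$ with respect to $\nu$. For $\nu$-a.e.\ $\eta$, the measures $\Pi_{\eta^F}$ and $\Pi_\eta$ are equivalent.

(2) For $\nu$-a.e.\ $\eta$, all finite cycles $\gamma$ and all $a\in\F^\gamma$,
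\[
\Pi_\eta\big(s_p\ne a_p\text{ for all }p\in\gamma\big)\le e^{|\gamma|}\rho_\gamma(a,y).
\]
\end{lem}

By (1), a statement that holds for $\nu$-a.e.\ $\eta$ also holds, almost surely, at all the $\eta^F$.

\subsection{Almost-sure badness}
Put $\pi(\eta)=\Pi_\eta(s_o=1)$ and $\eta_n=\eta^{\gamma_n\setminus\Lambda_n}$. This perturbation changes only records of cells outside $\Lambda_n$. Define
\[
q(\theta)=\frac{\cosh^2(2\theta/3)\cosh(4\theta/3)}{\cosh^3\theta},\qquad q_0=(5ec)^{-3}.
\]
The function $f(x)=\log\cosh\sqrt x$ is increasing and concave, because $\tanh(u)/u$ is positive and decreasing. Hence
$\frac23f(4\theta^2/9)+\frac13f(16\theta^2/9)\le f(8\theta^2/9)<f(\theta^2)$,
which means that $q(\theta)<1$ for all $\theta>0$. Moreover $q(\theta)\to0$ as $\theta\to\infty$.

\begin{prop}\label{prop:jump}
In a hidden cycle model with $q(\theta)^m\le q_0$, we have
$\E|\pi(\eta_n)-\pi(\eta)|\ge1/2$ for every $n$.
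\end{prop}

The jump of the hidden variable is visible in the conditional probabilities of the image measure.

\begin{prop}\label{prop:bad}
Let $\nu$ be one of the image measures in Theorems~\ref{thm:flip} and~\ref{thm:rg}. Let $y$ denote its $y$-spins and $Z$ its remaining spins. If $(Z,s,y)$ is a hidden cycle model with $q(\theta)^m\le q_0$, then $\nu$-almost every configuration is bad.
\end{prop}

\subsection{Hiding the membrane}
It remains to check (H1). If $\sigma$ is uniform and independent of $Z$, this follows from Lemma~\ref{lem:exact}. Under spin flip, however, the conditional law of $\sigma$ is biased. Adding $\delta$ to $\sigma$ then has a cost of order $|\delta|$, which can be far larger than $|H\delta|$.

Let $r=3$ and $Gg=(D_1g,D_2g,D_3g)$. Then $HG=0$, so we are free to change $\delta$ by a gauge transformation $Gg$.

\begin{lem}\label{lem:local}
Let $r=3$ and $\delta\in\F^\Cells$. Let $C$ be a finite connected set of cells whose distance from $H\delta$ exceeds $8|C|$. Then there is a finitely supported $g$ such that $Gg=\delta$ on $C$, and $Gg=0$ on all cells at distance greater than $2$ from $C$.
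\end{lem}

\begin{prop}\label{prop:gauge}
Let $r=3$. There is $\varepsilon_0=\varepsilon_0(d)>0$ with the following property. If $(\xi_p)_{p\in\Cells}$ are i.i.d.\ with $\E(-1)^{\xi_p}=\varepsilon\in[0,\varepsilon_0]$, then the law $\lambda$ of $H\xi$ satisfies
\[
\lambda(A+\gamma)\le e^{|\gamma|}\lambda(A)
\]
for all events $A$ and all finite cycles $\gamma$.
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of supporting results}
We identify finitely supported functions with elements of the Laurent polynomial ring $R=\F[T_1^{\pm1},\dots,T_d^{\pm1}]$ through $f\mapsto f\one_{\{0\}}$. The size of the support is then the number of monomials.

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
The ring $R$ is factorial and $D_1,D_2$ are coprime. So $D_1\gamma_1=D_2\gamma_2$ implies $(\gamma_1,\gamma_2)=(D_2\delta,D_1\delta)$ for some $\delta\in R$. This settles $r=2$.

Let $r=3$. The ring $R/(D_1,D_2)$ is $\F[T_3^{\pm1},\dots,T_d^{\pm1}]$ with $1+U$ inverted. It is an integral domain in which $D_3\neq0$. Therefore $\partial\gamma=0$ forces $\gamma_3=D_1\delta_2+D_2\delta_1$ for some $\delta_1,\delta_2\in R$. The equation $\partial\gamma=0$ becomes
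\[
D_1(\gamma_1+D_3\delta_2)=D_2(\gamma_2+D_3\delta_1).
\]
By coprimality, $\gamma_1+D_3\delta_2=D_2\delta_3$ and $\gamma_2+D_3\delta_1=D_1\delta_3$ for some $\delta_3\in R$. Thus $\gamma=H\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
(1) Let $I$ be the ideal generated by $D_2,\dots,D_r$ in $\F[T_2^{\pm1},\dots,T_d^{\pm1}]$. Substitute $T_2=1+U$ and, if $r=3$, also $T_3=1+U+U^2$. This defines a homomorphism into the field $\F(T_{r+1},\dots,T_d)$ which vanishes on $I$. The polynomials $1+U$, $1+U+U^2$, $T_{r+1},\dots,T_d$ are distinct irreducibles, so distinct monomials have distinct nonzero images. Hence every nonzero element of $I$ has at least three terms.

Let $a_j$ be the restriction of the first component of $\gamma$ to the hyperplane $\{x_1=j\}$. On this hyperplane, $\partial\gamma=0$ says that $a_{j+1}+a_j\in I$. Since $a_j=0$ for very negative $j$, we get $a_j\in I$ for all $j$. The line $\ell$ has exactly one cell in each hyperplane. If this cell belongs to $\gamma$, then $a_j\ne0$, and $\gamma$ has at least three cells in that hyperplane.

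(2) Let $N>n+1$ be a power of $2$, and let $u$ be the indicator function of $\{j\e_1:-N\le j<N\}$. Put
\[
\gamma_n=\big(D_2^Nu,\ D_2^{N-1}D_1u\big),
\]
with third component zero if $r=3$. This is a finite cycle. In characteristic two we have $D_2^N=1+T_2^N+U^N$. So the first component consists of the segment $u$ and two translates of it, lying in $\{x_2=-N\}$ and $\{x_d=-N\}$. The second component is supported in $\{x_1=-N-1\}\cup\{x_1=N-1\}$. Only the segment $u$ meets $\Lambda_n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $P(dy\,|\,s)$ be the conditional law of $y$ given $(Z,s)$. By (H2) it is a product measure with weights proportional to $\exp(\theta y_p^j(-1)^{s_p})$. Hence, for $f\ge0$,
\[
\E f(Z,s,y^F)=\E\big[f(Z,s,y)\rho_F(s,y)\big].
\]
Taking $f$ to be a function of $\eta$ gives the density in (1). Taking $f=f_1(\eta)f_2(s)$ then gives
\[
\Pi_{\eta^F}(ds)=\frac{\rho_F(s,y)\,\Pi_\eta(ds)}{\Pi_\eta(\rho_F(\cdot,y))}\qquad\nu\text{-a.s.},
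\]
which proves the equivalence.

For (2), note that $P(dy\,|\,s+\gamma)=\rho_\gamma(s,y)P(dy\,|\,s)$. Apply (H1) to the function $s\mapsto\int f(Z,s,y)P(dy\,|\,s+\gamma)$. We obtain
\[
\E f(Z,s+\gamma,y)\le e^{|\gamma|}\,\E\big[f(Z,s,y)\rho_\gamma(s,y)\big].
\]
Choose $f=f_1(\eta)\one\{s=a\text{ on }\gamma\}$ with $f_1\ge0$ arbitrary. The left side is the integral of $f_1$ against the probability in (2). The right side is at most $e^{|\gamma|}\E[f_1(\eta)\rho_\gamma(a,y)]$. There are countably many pairs $(\gamma,a)$, so (2) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jump}]
The variables $u_p=\theta\sum_j\chi_p^j$ are i.i.d., and
\[
\alpha_-:=\E e^{-u_p/3}=\Big(\frac{\cosh(2\theta/3)}{\cosh\theta}\Big)^m\le1,\qquad
\alpha_+:=\E e^{u_p/3}=\Big(\frac{\cosh(4\theta/3)}{\cosh\theta}\Big)^m\ge1 .
\]
We have $\alpha_-^2\alpha_+=q(\theta)^m\le q_0$, and in particular $c\alpha_-<1$.

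We treat the two cases $(\eta_*,\gamma_*)=(\eta,0)$ and $(\eta_*,\gamma_*)=(\eta_n,\gamma_n)$ together. Given $(Z,s,y)$, draw $s'$ from $\Pi_{\eta_*}$ and put
\[
w=s'+s+\gamma_* .
\]
Almost surely $w$ is a cycle. We will show that $\Prob(o\in w)\le1/4$.

\medskip\noindent\textbf{Step 1: all clusters of $w$ are finite.}
In the first case, $(s',\eta)$ has the same law as $(s,\eta)$. If a finite set $A$ is contained in $w$, then the two sums
\[
\sum_{p\in A}\sum_jy_p^j(-1)^{s_p}\qquad\text{and}\qquad\sum_{p\in A}\sum_jy_p^j(-1)^{s'_p}
\]
are negatives of each other, so one of them is nonpositive. By Markov's inequality,
\[
\Prob(A\subset w)\le2\,\Prob\Big(\sum_{p\in A}u_p\le0\Big)\le2\alpha_-^{|A|}.
\]
Thus a given cell lies in a cluster of at least $L$ cells with probability at most $2(c\alpha_-)^L$, which tends to zero.

In the second case, $\Pi_{\eta_n}$ is equivalent to $\Pi_\eta$, so $s'+s$ still has only finite clusters almost surely. Adding the finite set $\gamma_n$ cannot create an infinite cluster.

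\medskip\noindent\textbf{Step 2: the Peierls estimate.}
If $o\in w$, then by Step 1 the cluster of $o$ is a finite connected cycle $\gamma$ with $o\in\gamma\subset w$. Fix such a $\gamma$, and apply Lemma~\ref{lem:switch}(2) at $\eta_*=(Z,y_*)$ with $a=s+\gamma_*$.

On $\gamma_*\setminus\Lambda_n$, both the records and the reference value $a$ have been reversed. Outside $\gamma_*$, neither has. Therefore $(y_*)_p^j(-1)^{a_p}$ equals $\chi_p^j$, except on $\gamma_*\cap\Lambda_n\subset\ell$, where it equals $-\chi_p^j$. With $B=\gamma\cap\gamma_*\cap\Lambda_n$ we get
\[
\Prob(\gamma\subset w\mid Z,s,y)\le e^{|\gamma|}\exp\Big(-2\sum_{p\in\gamma\setminus B}u_p+2\sum_{p\in B}u_p\Big).
\]
A probability is at most its own sixth root. Take sixth roots and then expectations. Since $|B|\le|\gamma|/3$ by Lemma~\ref{lem:rigid}(1),
\[
\Prob(\gamma\subset w)\le e^{|\gamma|}\,\alpha_-^{|\gamma|-|B|}\alpha_+^{|B|}\le e^{|\gamma|}\big(\alpha_-^2\alpha_+\big)^{|\gamma|/3}\le(5c)^{-|\gamma|}.
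\]
Summing over $\gamma$ gives $\Prob(o\in w)\le\sum_{L\ge1}5^{-L}=1/4$.

\medskip\noindent\textbf{Step 3: conclusion.}
In the first case, $\Prob(o\in w)=\E|\pi(\eta)-s_o|$, where $s_o\in\{0,1\}$ is read as a real number. In the second case $o\in\gamma_n$, so $\Prob(o\in w)=\E|\pi(\eta_n)-(1-s_o)|$. The triangle inequality yields
$\E|\pi(\eta_n)-\pi(\eta)|\ge1-\frac14-\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bad}]
Let $F=\{(o,1)\}$, so that $\eta\mapsto\eta^F$ reverses one spin at the origin. By Lemma~\ref{lem:switch}(1), the associated density is
\[
\Gamma(\eta)=(1-\pi(\eta))\,e^{-2\theta y_o^1}+\pi(\eta)\,e^{2\theta y_o^1}.
\]
Since $\eta_n$ and $\eta$ have the same value of $y_o^1$,
\[
|\Gamma(\eta_n)-\Gamma(\eta)|=2\sinh(2\theta)\,|\pi(\eta_n)-\pi(\eta)| .
\]
By Proposition~\ref{prop:jump} and the reverse Fatou lemma, $\limsup_n|\Gamma(\eta_n)-\Gamma(\eta)|>0$ on a set of positive $\nu$-measure.

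Consider the ratios of cylinder probabilities
\[
\Gamma_L(\zeta)=\frac{\nu(\zeta^F_{\Lambda_L})}{\nu(\zeta_{\Lambda_L})}
=\frac{\nu(\zeta^F_0\mid\zeta_{\Lambda_L\setminus0})}{\nu(\zeta_0\mid\zeta_{\Lambda_L\setminus0})}.
\]
They are the conditional expectations of $\Gamma$ given the spins in $\Lambda_L$. By martingale convergence and Lemma~\ref{lem:switch}(1), for $\nu$-a.e.\ $\eta$ they converge to $\Gamma$ at $\eta$ and at every $\eta_n$.

Suppose that such an $\eta$ is good. We have $\eta_n\to\eta$ in the product topology. Definition~\ref{def:bad} and uniform non-nullness therefore give
\[
\lim_{n\to\infty}\limsup_{L\to\infty}|\Gamma_L(\eta_n)-\Gamma_L(\eta)|=0,
\]
that is, $\Gamma(\eta_n)\to\Gamma(\eta)$. So the bad configurations have positive measure. They form a translation-invariant set and $\nu$ is ergodic, so their measure is one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
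Let $n=|C|$. After a translation, the sites of $C$ lie in $[0,2n]^d$. Put $O=\{x\in\Z^d:x_1,x_2,x_3\ge0\}$.

The equation $(D_ig)(x)=\delta_i(x)$ determines $g(x+\e_i)$ from values of $g$ at points with the same first three coordinates as $x$. Set $g=0$ on $\{x_1=x_2=x_3=0\}$. Define $g$ on the rest of $O$ by imposing this equation first for $i=1$ on $O\cap\{x_2=x_3=0\}$, then for $i=2$ on $O\cap\{x_3=0\}$, and finally for $i=3$ on $O$.

Let $v_i=D_ig+\delta_i$ on $O$. By construction, $v_3=0$ on $O$, $v_2=0$ where $x_3=0$, and $v_1=0$ where $x_2=x_3=0$. As the $D_i$ commute, $D_iv_j+D_jv_i=(H\delta)_l$ on $O$ whenever $\{i,j,l\}=\{1,2,3\}$. It follows that
\[
D_3v_2=(H\delta)_1\ \text{ and }\ D_3v_1=(H\delta)_2\ \text{ on }O,\qquad
D_2v_1=(H\delta)_3\ \text{ on }O\cap\{x_3=0\}.
\]
Let $x$ be a site of $C$. Iterate these relations, lowering first $x_3$ and then $x_2$ to zero. This takes at most $4n$ steps, each of length at most $2$. It expresses $v_1(x)$ and $v_2(x)$ as sums of values of $H\delta$ within distance $8n$ of $x$. All these values vanish, so $Gg=\delta$ on $C$.

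Finally, set $g$ to zero outside the union of the sets $x+\{0,1,2\}^d$, where $x$ runs over the sites of $C$. This does not change $Gg$ on $C$, and it makes $Gg$ vanish at distance greater than $2$ from $C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gauge}]
Choose $\varepsilon_0\in(0,1/2]$ such that
\[
\sum_{n\ge1}3(16n+1)^d(4c\varepsilon_0)^n\le1 .
\]
Let $\mathcal R$ contain each cell independently with probability $\varepsilon$. Given $\mathcal R$, let $\xi$ be zero on $\mathcal R$ and i.i.d.\ uniform elsewhere. This gives $\xi$ the required law. Write $\lambda_{\mathcal R}$ for the conditional law of $H\xi$ given $\mathcal R$.

Fix a finite cycle $\gamma$, and write $\gamma=H\delta$ with $\delta$ finitely supported. Call a finite connected set $C$ \emph{close} if its distance from $\gamma$ is at most $8|C|$. There are at most $3(16n+1)^dc^n|\gamma|$ close sets of size $n$, so
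\begin{equation}\label{close}
\sum_{C\text{ close}}(4\varepsilon)^{|C|}\le|\gamma| .
\end{equation}
Since $c\varepsilon<1$, all clusters of $\mathcal R$ are finite almost surely. By \eqref{close} and the Borel--Cantelli lemma, only finitely many of them are close. Let $\mathcal B$ be their union.

We claim that $\lambda_{\mathcal R\setminus\mathcal B}$ is invariant under addition of $\gamma$. Apply Lemma~\ref{lem:local} to each of the finitely many clusters of $\mathcal R\setminus\mathcal B$ that meet $\delta$, and add the resulting gauge transformations to $\delta$. Each of them vanishes on all other clusters. We obtain a finitely supported $\delta'$ which vanishes on $\mathcal R\setminus\mathcal B$ and satisfies $H\delta'=\gamma$. Adding $\delta'$ preserves the uniform measure on the fields that vanish on $\mathcal R\setminus\mathcal B$, which proves the claim.

Requiring in addition that $\xi=0$ on $\mathcal B$ is a conditioning on an event of probability $2^{-|\mathcal B|}$. Hence
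\[
\lambda_{\mathcal R}(A+\gamma)\le2^{|\mathcal B|}\lambda_{\mathcal R\setminus\mathcal B}(A+\gamma)=2^{|\mathcal B|}\lambda_{\mathcal R\setminus\mathcal B}(A).
\]
Take expectations and sum over the possible values $B$ of $\mathcal B$. These are finite sets all of whose clusters are close. We find
\begin{align*}
\lambda(A+\gamma)&\le\sum_B2^{|B|}\,\E\big[\one\{B\subset\mathcal R\}\,\lambda_{\mathcal R\setminus B}(A)\big]\\
&=\sum_B\Big(\frac{2\varepsilon}{1-\varepsilon}\Big)^{|B|}\,\E\big[\one\{B\cap\mathcal R=\emptyset\}\,\lambda_{\mathcal R}(A)\big]\\
&\le\lambda(A)\prod_{C\text{ close}}\big(1+(4\varepsilon)^{|C|}\big).
\end{align*}
By \eqref{close}, the product is at most $e^{|\gamma|}$.
\end{proof}

\subsection{Proofs of main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Define $\theta_t>0$ by $\tanh\theta_t=e^{-2t}\tanh K$. The function $t\mapsto q(\theta_t)$ is continuous and smaller than one on $[t_1,t_2]$. We may therefore choose $k$ and $m$ with
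\[
e^{-2kt_1}\le\varepsilon_0,\qquad\sup_{t\in[t_1,t_2]}q(\theta_t)^m\le q_0 .
\]
Fix $t\in[t_1,t_2]$. Let $\hat\tau,\hat y$ be the spins at time $t$, and let $s=H\sigma$ be computed at time zero. We check that $(\hat\tau,s,\hat y)$ is a hidden cycle model with parameters $\theta_t$ and $m$.

The spin $\hat y_p^j(-1)^{s_p}$ is the product of $\chi_p^j$ and an independent sign of mean $e^{-2t}$. These products are i.i.d.\ with mean $\tanh\theta_t$ and are independent of $(\tau,\hat\tau)$. This is (H2).

Let $\hat\sigma$ be computed from $\hat\tau$, and put $\xi=\sigma+\hat\sigma$. The $\xi_p$ are i.i.d.\ with $\E(-1)^{\xi_p}=e^{-2kt}\le\varepsilon_0$. Because $\tau$ is uniform, $\xi$ is independent of $\hat\tau$. Given $\hat\tau$, the law of $s=H\hat\sigma+H\xi$ is thus a translate of the measure $\lambda$ of Proposition~\ref{prop:gauge}. This gives (H1).

Part (1) now follows from Proposition~\ref{prop:bad}. Part (2) is Lemma~\ref{lem:ends} below.
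\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rg}]
Choose $K_0$ such that $q(K)\le q_0$ for all $K\ge K_0$. In both image measures, each cell has exactly one retained $y$-spin attached to it. For Model C this holds because the cubes $x+\{0,\dots,b-1\}^d$, $x\in b\Z^d$, tile $\Z^d$. So (H2) holds with $\theta=K$ and $m=1$.

In Model B there is no side information, and $\sigma$ is i.i.d.\ uniform. In Model C we have $Z=(\tau_x,\tau'_x)_{x\in b\Z^d}$. The pairs $(\tau_x,\tau'_{x+\e_1})$, $x\in\Z^d$, are disjoint. Each contains a spin which is not part of $Z$, since $x$ and $x+\e_1$ cannot both lie in $b\Z^d$. Hence $\sigma$ is again i.i.d.\ uniform given $Z$.

By Lemma~\ref{lem:exact}, the conditional law of $s$ is in both cases invariant under addition of finite cycles. So (H1) holds, and Proposition~\ref{prop:bad} applies.
\end{proof}

\section{Appendix}

\subsection{Gibbsianness at small and at large times}
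The following is the standard two-layer argument of \cite{EFHR02}, applied to Model A.

\begin{lem}\label{lem:ends}
For any $k,m,K$, the evolved measure $\mu_t$ of Model A is Gibbs for all sufficiently small and all sufficiently large $t$.
\end{lem}

\begin{proof}
Let $h_t=\frac12\log\coth t$. The transition probability of one spin from $a$ to $\hat a$ is proportional to $e^{h_ta\hat a}$. There are two ways to describe the past given the evolved configuration $\eta=(\hat\tau,\hat y)$.

First, the whole time-zero configuration is distributed according to a Gibbs measure for the initial potential with the additional fields $h_t\eta$. As $t\downarrow0$ we have $h_t\to\infty$. The single-spin conditional laws then approach point masses, uniformly in $\eta$ and in the neighbouring spins.

Second, the time-zero $\tau$-spins alone are distributed according to a Gibbs measure for the Hamiltonian
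\[
-h_t\sum_{p,l}\hat\tau_p^l\tau_p^l-\theta_t\sum_{p,j}\hat y_p^j(-1)^{s_p}.
\]
As $t\uparrow\infty$, all its coefficients tend to zero.

In either regime, the interaction range is fixed and Dobrushin's condition holds uniformly in $\eta$. By Dobrushin's uniqueness theorem \cite[Theorem 8.7]{Ge11}, the hidden system has exactly one Gibbs measure for every $\eta$. This measure depends continuously on $\eta$, since any limit point along a sequence converging to $\eta$ is a Gibbs measure for $\eta$.

As in Lemma~\ref{lem:switch}(1), the density of $\mu_t$ under reversal of finitely many spins is the hidden expectation of a positive local function. It therefore has a positive continuous version. So do the single-site conditional probabilities of $\mu_t$, and every configuration is good.
\end{proof}

\end{document}
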